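\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\wt}{\widetilde}
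\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{assumption}[theorem]{\bf Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title[Differences of spectral projections]{Differences of spectral projections:
thresholds, exceptional energies and the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\lambda)$ be the difference of the spectral projections of $H_0+V$ and $H_0$
for the interval $(-\infty,\lambda)$, where $V$ is H\"older continuous with exponent
$\alpha$ in the spectral representation of $H_0$. Pushnitski and Yafaev described the
continuous spectrum of $D(\lambda)$ for $\lambda$ outside an exceptional set.
We prove that for these $\lambda$ the operator $D(\lambda)$ is the orthogonal sum of an
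explicit absolutely continuous operator and a compact one, and we find all the sums
that occur. If $\alpha>1/2$, the same holds at the exceptional energies. If
$\alpha=1/2$, the part of $D(\lambda)$ away from zero has finite spectral multiplicity
and, up to a well known symmetry, is otherwise arbitrary. If $\alpha<1/2$, even the
finiteness of the multiplicity can fail.
\end{abstract}

\subjclass[2020]{Primary 47A40; Secondary 47B25}
\keywords{Scattering matrix, spectral projections, Carleman operator, embedded eigenvalues}

\maketitle

\section{Introduction}

Let $H_0$ and $H=H_0+V$ be self-adjoint operators in a separable Hilbert space $\calH$,
with spectral measures $E_0$ and $E$. This paper concerns the operator
$$
D(\lambda)=E((-\infty,\lambda))-E_0((-\infty,\lambda))
$$
for $\lambda$ in the absolutely continuous (a.c.) spectrum of $H_0$.
An example of M.~G.~Kre\u{\i}n \cite{Krein}, analysed in \cite{KM}, shows that
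$D(\lambda)$ can have a.c.\ spectrum even when $V$ has rank one.

The general picture was found by A.~Pushnitski and D.~Yafaev \cite{PY1}, following
\cite{P1}. They assume that $V$ is H\"older continuous with some exponent $\alpha>0$ in
the spectral representation of $H_0$, and that $\lambda$ lies in the set $\Omega$ where
the limiting absorption principle holds for $H$. Let $e^{i\theta_n(\lambda)}$,
$n=1,\dots,N$, $N\le\infty$, be the eigenvalues other than $1$ of the scattering matrix
$S(\lambda)$, repeated according to multiplicity. Put
$$
\varkappa_n(\lambda)=\abs{e^{i\theta_n(\lambda)}-1}/2,
$$
and let $\sA(\varkappa)$ be multiplication by $x$ in $L^2(-\varkappa,\varkappa)$.
By \cite[Theorem~2.6]{PY1}, the a.c.\ part of $D(\lambda)$ is unitarily equivalent to
$\bigoplus_n\sA(\varkappa_n(\lambda))$ and the singular continuous part is absent. The
eigenvalues have finite multiplicities and do not accumulate, except possibly at $0$ and
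at the thresholds $\pm\varkappa_n(\lambda)$. In \cite{PY2} this was extended to piecewise
continuous functions of $H_0$ and $H$, with the same exception at the thresholds and the
same restriction to $\Omega$. The essential spectrum was found in \cite{P2} under weaker
hypotheses, which still require regularity of both $E_0$ and $E$ at $\lambda$.

We remove the exception at the thresholds and determine for which $\alpha$ the
restriction to $\Omega$ can be removed. Call a self-adjoint contraction $B$
\emph{balanced} if its part in $\Ker(B^2-I)^\perp$ is unitarily equivalent to the
negative of that part. Every difference of two orthogonal projections is balanced
\cite{Davis}. Writing $\simeq$ for unitary equivalence, we prove the following.
\begin{enumerate}[\rm (a)]
\item If $\lambda\in\Omega$, or if $\alpha>1/2$ and $\lambda$ is arbitrary, then
\begin{equation}
D(\lambda)\simeq\bigoplus_{n=1}^N\sA(\varkappa_n(\lambda))\oplus K,
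\qquad K\text{ compact}.
\label{main}
\end{equation}
Every compact balanced $K$ occurs, with any admissible numbers $\varkappa_n$.
\item If $\alpha=1/2$, then for every $\lambda$ the part of $D(\lambda)$ outside any
neighbourhood of zero has finite spectral multiplicity. Conversely, every balanced
contraction of finite multiplicity occurs as $D(\lambda)$, up to a zero summand.
\item If $\alpha<1/2$, then $D(\lambda)$ can have a non-zero eigenvalue of infinite
multiplicity.
\end{enumerate}

The scheme of comparing $D(\lambda)$ with a model operator is taken from \cite{PY1}, and
our model is a dilation invariant version of the symmetrised Hankel operators of
\cite{PY2}. At the thresholds we use the analogy between the Carleman operator and
$-d^2/ds^2$, developed by J.~S.~Howland \cite{Howland} and by Yafaev \cite{Y2}.
The exponent $1/2$ is known to be critical for the singular spectrum of $H$ itself
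\cite{Faddeev,PP}. The continuity of $S$ at embedded eigenvalues, which is needed to give
a meaning to \eqref{main}, is known in concrete models under stronger smoothness
assumptions, see e.g.\ \cite{RT}. In connection with (c), C.~Uebersohn \cite{U} gave an
example with $\dim\Ker(D(\lambda)-I)=\infty$, in which $V$ is compact and $H_0$ has pure
point spectrum.

\section{Main results}

\subsection{The operator $H$ and the scattering matrix}
Our hypotheses are those of \cite{PY1}. Let $\Delta$ be a compact interval and let
$\calK$, $\calN$ be auxiliary Hilbert spaces.

\begin{assumption}\label{as}
\begin{enumerate}[\rm (A)]
\item A unitary map $\calF:\Ran E_0(\Delta)\to L^2(\Delta,\calN)$ transforms $H_0$ into
multiplication by $x$.
\item $V=G^*JG$, where $J=J^*$ is bounded in $\calK$, $G$ maps $\Dom\abs{H_0}^{1/2}$ to
$\calK$, and $G(\abs{H_0}+I)^{-1/2}$ is compact.
\item $G\calF^*f=\int_\Delta Z(x)^*f(x)dx$, where the operators $Z(x):\calK\to\calN$ are
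compact and H\"older continuous in norm with an exponent $\alpha\in(0,1]$.
\end{enumerate}
\end{assumption}

The facts in the rest of this subsection can be found in \cite[Section~2]{PY1} and
\cite{Y1}. For $\Im z\ne0$ put $R_0(z)=(H_0-z)^{-1}$, $T(z)=GR_0(z)G^*$ and
$Y(z)=J(I+T(z)J)^{-1}$. By $H$ we mean the self-adjoint operator with the resolvent
\begin{equation}
R(z)=R_0(z)-(GR_0(\overline z))^*Y(z)GR_0(z).
\label{res}
\end{equation}
The function $T(z)$ is compact valued and differs from
$\int_\Delta Z(x)^*Z(x)(x-z)^{-1}dx$ by a function analytic near $\Int\Delta$. By
Privalov's theorem it is locally H\"older continuous up to either side of $\Int\Delta$
(with the exponent $\alpha$ if $\alpha<1$), and
$\Im T(\lambda+i0)=\pi Z(\lambda)^*Z(\lambda)$. Set
$$
\calK_\lambda=\Ker(I+JT(\lambda+i0)),\qquad
\Omega=\{\lambda\in\Int\Delta:\calK_\lambda=\{0\}\}.
$$
The spaces $\calK_\lambda$ are finite dimensional, and $\Omega$ is an open set of full
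measure in $\Delta$. For $\lambda\in\Omega$ the scattering matrix is the unitary operator
\begin{equation}
S(\lambda)=I-2\pi iZ(\lambda)Y(\lambda+i0)Z(\lambda)^*.
\label{S}
\end{equation}

\subsection{Main result}
\begin{definition}
A point $\lambda\in\Int\Delta$ is \emph{tame} if there is $\beta>1/2$ such that
$\norm{Z(x)\psi}=O(\abs{x-\lambda}^\beta)$ as $x\to\lambda$ for all
$\psi\in\calK_\lambda$.
\end{definition}

All points of $\Omega$ are tame. Further, if $\psi\in\calK_\lambda$ and
$T=T(\lambda+i0)$, then $(T\psi,\psi)=-(T\psi,JT\psi)$ is real, whence
$Z(\lambda)\psi=0$. Therefore \emph{for $\alpha>1/2$ all points of $\Int\Delta$ are tame}.

\begin{theorem}\label{th1}
Let Assumption~\ref{as} hold and let $\lambda$ be tame. Then $\Omega$ contains a
punctured neighbourhood of $\lambda$, the norm limit $S(\lambda)=\lim_{x\to\lambda}S(x)$
exists, and \eqref{main} holds with a compact balanced contraction $K$.
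\end{theorem}

Thus the eigenvalues of $D(\lambda)$ can accumulate only to $0$, and all non-zero
eigenvalues have finite multiplicities. For instance, $\Ker(D(\lambda)\pm I)$ are finite
dimensional even when $-1$ is an eigenvalue of $S(\lambda)$. We prove the theorem in the
following more general form.

\begin{theorem}\label{th2}
Let Assumption~\ref{as} hold and let $\lambda_1,\dots,\lambda_m$ be tame. Let
$\varphi:\R\to\R$ be continuous away from these points and have finite limits at
$\pm\infty$. Suppose that $\varphi(\lambda_j\pm x)=\varphi(\lambda_j\pm0)+O(x^\delta)$ as
$x\to+0$ for some $\delta>0$, and that
$c_j=\varphi(\lambda_j-0)-\varphi(\lambda_j+0)\ne0$. Then
$$
\varphi(H)-\varphi(H_0)\simeq
\bigoplus_{j,n}\sA(\abs{c_j}\varkappa_n(\lambda_j))\oplus K,\qquad K\text{ compact}.
$$
\end{theorem}

We note that \cite{PY2} allows less regularity of $\varphi$ at the jumps.

\subsection{The inverse problem and the range of $\alpha$}
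Theorem~\ref{th1} gives all the restrictions on the unitary equivalence class of
$D(\lambda)$ at a tame point.

\begin{theorem}\label{th3}
Let $1\le N\le\infty$ and $\varkappa_n\in(0,1]$, $n=1,\dots,N$, with $\varkappa_n\to0$ if
$N=\infty$. Let $K$ be a compact balanced contraction. There is a pair $H_0$, $H$
satisfying Assumption~\ref{as} with $\alpha=1$ such that $0\in\Omega$,
$\varkappa_n(0)=\varkappa_n$ and $D(0)\simeq\bigoplus_n\sA(\varkappa_n)\oplus K$.
\end{theorem}

The proof also covers $N=0$ if one admits $\calN=\{0\}$. At the critical exponent the
answer is different. An operator is said to have finite multiplicity if it has a finite
generating set of vectors.

\begin{theorem}\label{th4}
\begin{enumerate}[\rm (i)]
\item Let Assumption~\ref{as} hold with $\alpha=1/2$. For all $\lambda\in\Int\Delta$ and
$\delta>0$, the spectral part of $D(\lambda)$ corresponding to $\{\abs\mu>\delta\}$ has
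finite multiplicity.
\item Let $B$ be a balanced contraction of finite multiplicity. There is a pair $H_0$,
$H$ satisfying Assumption~\ref{as} with $\alpha=1/2$ and $0\in\Int\Delta$ such that $V$
is trace class, $S(x)\to I$ as $x\to0$ in $\Omega$, and $D(0)\simeq B\oplus0$.
\end{enumerate}
\end{theorem}

So for $\alpha=1/2$ the operator $D(0)$ can have a.c., singular continuous or dense point
spectrum filling $[-1,1]$, although the scattering matrix tends to $I$.

\begin{theorem}\label{th5}
For every $\alpha<1/2$ there is a pair $H_0$, $H$ satisfying Assumption~\ref{as} with
$0\in\Int\Delta$ such that $V$ is trace class and $\dim\Ker(D(0)-I)=\infty$.
\end{theorem}

The classification is thus complete for $\alpha>1/2$, and complete outside an arbitrary
neighbourhood of $\mu=0$ for $\alpha=1/2$. We do not classify the operators which arise
at non-tame points for $\alpha<1/2$.

\subsection{Examples}
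Let $H_0$ be minus the Laplacian in $L^2(\R^d)$ and let $V$ be a real potential with
$\abs{V(x)}\le C(1+\abs x)^{-\rho}$, $\rho>1$. Every $\lambda>0$ belongs to $\Omega$
\cite[Section~2.4]{PY1}, so \eqref{main} holds for all $\lambda>0$.

Now take $H_0$ in $L^2(\R^d,\C^k)$, add a constant Hermitian matrix to it, and let $V$ be
a Hermitian matrix potential. Then $H$ may have embedded eigenvalues. Away from the
eigenvalues of the constant matrix, Assumption~\ref{as} holds for $\alpha<(\rho-1)/2$,
$\alpha\le1$, as in \cite[Section~2.2]{PY2}. Hence for $\rho>2$ the relation \eqref{main}
holds at all these energies, embedded eigenvalues included.

\subsection{The strategy of the proofs}
We write $D(\lambda)$ as an integral of $R(z)-R_0(z)$ over the line $\Re z=\lambda$. Up
to a compact operator with \emph{power} weights on both sides, the regular part of $Y(z)$
gives the model operator of Section~\ref{sec.model}. In the variable
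$-\log\abs{x-\lambda}$ these weights are exponential, so the weighted resolvent continues
meromorphically through the spectrum, thresholds included. At a tame point the singular
part of $Y(z)$ is a pole to leading order, and the pole cancels in the principal value.
These arguments occupy Sections~\ref{sec.direct} and \ref{sec.lemmas}.

The examples are constructed in Section~\ref{sec.ex}. For $\alpha\le1/2$, a null vector
of $H$ can be coupled strongly to states of very small energy by a perturbation of
arbitrarily small H\"older norm. The coupling creates a new null vector, so it can be
repeated indefinitely.

\section{The model operator}\label{sec.model}

\subsection{Diagonalization}
Let $\calC$ be the operator in $L^2(\R)$ with the kernel
$$
\calC(x,y)=\frac1{2\pi^2}\int_0^\infty\frac{dt}{(x-it)(y-it)}.
$$
Since $(x-it)^{-1}=i\int_0^\infty e^{-iux-ut}du$, the Fourier transform of $\calC f$ is
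given by
$$
\widehat{\calC f}(u)=0,\qquad
\widehat{\calC f}(-u)=-\frac1\pi\int_0^\infty\frac{\widehat f(u')}{u+u'}du',\qquad u>0.
$$
Fix $a>0$. The substitution $x=\pm ae^{-s}$ identifies $L^2(\R,dx)$ unitarily with
$L^2(\R,ds;\C^2)$, and the generator of dilations becomes $\xi=-id/ds$. The Carleman
operator with the kernel $\pi^{-1}(u+u')^{-1}$ is the function $1/\cosh(\pi\,\cdot)$ of
the generator of dilations, and the Fourier transform only changes the sign of this
generator. Hence
\begin{equation}
\calC^2=0,\qquad\calC^*\calC+\calC\calC^*=\cosh^{-2}(\pi\xi).
\label{C2}
\end{equation}
We have $\abs{\calC(x,y)}\le C(1+\abs{\log\abs{x/y}})/(\abs x+\abs y)$. So in the
variable $s$ the operator $\calC$ is a convolution with a matrix kernel bounded by
\begin{equation}
C(1+\abs{s-s'})e^{-\abs{s-s'}/2}.
\label{ker}
\end{equation}

Let $S$ be a unitary operator in $\calN$ with $S-I$ compact, and define the numbers
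$\varkappa_n$ from its eigenvalues as before. In $L^2(\R,\calN)$ put
$$
M_S=\calC\otimes\frac{I-S}{2i}+\Bigl(\calC\otimes\frac{I-S}{2i}\Bigr)^*.
$$
Its kernel is
\begin{equation}
M_S(x,y)=\frac1{2\pi}\int_\R\frac{\tau_{\sign t}\,dt}{(x-it)(y-it)},\qquad
\tau_+=\tau_-^*=\frac{I-S}{2\pi i}.
\label{Mker}
\end{equation}
Let $\Pi$ be multiplication by the characteristic function of $\{\abs x<a\}=\{s>0\}$.

\begin{lemma}\label{lm1}
The operator $M_S$ is a.c.\ on $(\Ker M_S)^\perp$. On this subspace the limits
$\Pi_\pm=\slim_{t\to\pm\infty}e^{iM_St}\Pi e^{-iM_St}$ exist and are orthogonal
projections commuting with $M_S$. Moreover,
$M_S|_{\Ran\Pi_\pm}\simeq\bigoplus_n\sA(\varkappa_n)$.
\end{lemma}

\begin{proof}
In an eigenbasis of $S$, the operator $M_S$ is the orthogonal sum of a zero operator and
of $2\times2$ matrix functions of $\xi$, one for each $n$. By \eqref{C2} the $n$th matrix
has trace zero and square $\varkappa_n^2\cosh^{-2}(\pi\xi)$. Its eigenvalues are therefore
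$\omega(\xi)=\pm\varkappa_n/\cosh(\pi\xi)$.

For either branch, $e^{i\omega(\xi)t}(s/t)e^{-i\omega(\xi)t}=s/t+\omega'(\xi)$ tends to
$\omega'(\xi)$ in the strong resolvent sense. Thus on this branch $\Pi_\pm$ is the
projection onto the half-line $\{\pm\omega'(\xi)>0\}$. The function $\omega$ maps this
half-line diffeomorphically onto $(0,\varkappa_n)$ for one branch and onto
$(-\varkappa_n,0)$ for the other.
\end{proof}

\subsection{The weighted resolvent}
For $0<\eps\le1/4$, let $X=X_\eps$ be multiplication by
$e^{-\eps\abs s}=\min(\abs x/a,a/\abs x)^\eps$.

\begin{lemma}\label{lm2}
Let $\mu\in\R\setminus\{0\}$.
\begin{enumerate}[\rm (i)]
\item The operators $X^{\pm1}M_SX^{\mp1}$ are bounded and $X^{-1}\Pi M_S(I-\Pi)X^{-1}$ is
compact.
\item Put $z=\mu+\zeta^2$, $0<\arg\zeta<\pi/2$. Then $X(M_S-z)^{-1}X$ extends
analytically in $\zeta$ to a punctured disc around $0$. At $\zeta=0$ it has at most a
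simple pole, with a residue of finite rank.
\item For all sufficiently small $\eps$ the operator $X^{-1}M_SX-\mu$ is Fredholm.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{ker}: the operator $X^{-1}\Pi\calC(I-\Pi)X^{-1}$ is
Hilbert--Schmidt, so is the one with $\calC^*$, and $S-I$ is compact.

(ii) We have $X(M_S-z)^{-1}X=(XM_SX^{-1}+z)X(M_S^2-z^2)^{-1}X$. The components of
$M_S^2$ with $\varkappa_n<\abs\mu$, taken together, have norm less than $\mu^2$ and give
an analytic term. There are finitely many other components, each of the form $q(\xi^2)$,
where $q(u)=\varkappa_n^2\cosh^{-2}(\pi\sqrt u)$.

The function $q$ is analytic near $[0,\infty)$, and $q'<0$ on this half-line. The
equation $q(w)=z^2$ thus defines a real analytic function $w=w(z)$ near $\mu$, with
$w(\mu)\ge0$ and $w'(\mu)\ne0$. The difference
$$
\frac1{q(u)-q(w)}-\frac1{q'(w)(u-w)}
$$
is analytic in $z$ near $\mu$ and bounded uniformly in $u\ge0$. It remains to consider
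$X(\xi^2-w)^{-1}X$, which has the kernel
$$
\frac i{2k}\,e^{-\eps\abs s}e^{ik\abs{s-s'}}e^{-\eps\abs{s'}},\qquad k^2=w,\quad\Im k>0.
$$
This is a Hilbert--Schmidt valued meromorphic function of $k$ for $\Im k>-\eps$. Its only
pole is a simple one at $k=0$, with a residue of rank one. Finally, $k$ is analytic in
$\zeta$ near $0$, with at most a simple zero there.

(iii) The Fourier transform in $s$ maps $\Ran X$, with the norm $\norm{X^{-1}\cdot}$, onto
the Hardy space of the strip $\abs{\Im\xi}<\eps$. There $M_S^2-\mu^2$ is diagonal, with
the entries $-\mu^2$ and $\varkappa_n^2\cosh^{-2}(\pi\xi)-\mu^2$. All but finitely many
entries are uniformly bounded away from zero for $\abs{\Im\xi}\le1/4$. Each of the others
tends to $-\mu^2$ at infinity and has finitely many zeros, none of which lies on the
lines $\Im\xi=\pm\eps$ if $\eps$ is small. Hence $X^{-1}(M_S^2-\mu^2)X$ is Fredholm, and
so are its commuting factors $X^{-1}M_SX\pm\mu$.
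\end{proof}

\section{Proofs of Theorems~\ref{th1}, \ref{th2} and \ref{th4}(i)}\label{sec.direct}

\subsection{Reduction to the model operator}
Given points $\lambda_1,\dots,\lambda_m$ in $\Int\Delta$, choose $a$ so that the
intervals $[\lambda_j-a,\lambda_j+a]$ are disjoint and lie in $\Int\Delta$. By means of
$\calF$ and a shift, identify $\Ran E_0((\lambda_j-a,\lambda_j+a))$ with
$L^2((-a,a),\calN)$, and enlarge this space to $L^2(\R,\calN)$. This embeds $\calH$ into
$$
\wt\calH=\bigoplus_{j=1}^mL^2(\R,\calN)\oplus\calH',
$$
where $\calH'$ is the remaining spectral subspace of $H_0$. Let $\Pi$ and $X=X_\eps$ act
as in Section~\ref{sec.model} on each copy of $L^2(\R,\calN)$, and as the identity on
$\calH'$. Then $\Pi$ is the projection onto $\calH$, and $X|_\calH$ is a function of
$H_0$. Operators in $\calH$ are extended to $\wt\calH$ by zero.

We call an operator \emph{negligible} if it equals $X_\eps KX_\eps$ with a compact $K$
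for some $\eps>0$, and hence for all smaller $\eps$. The next three lemmas are proved in
Section~\ref{sec.lemmas}.

\begin{lemma}\label{lmA}
Let $\lambda_j$ be tame. Then $\Omega$ contains a punctured neighbourhood of $\lambda_j$
and $S(\lambda_j)=\lim_{x\to\lambda_j}S(x)$ exists in norm. Let $M_j$ be the operator
$M_{S(\lambda_j)}$ in the $j$th copy of $L^2(\R,\calN)$. Then $D(\lambda_j)-\Pi M_j\Pi$
and $E(\{\lambda_j\})$ are negligible.
\end{lemma}

\begin{lemma}\label{lmB}
Let a real function $\varphi_0\in C(\R)$ have finite limits at $\pm\infty$ and satisfy
$\varphi_0(x)-\varphi_0(\lambda_j)=O(\abs{x-\lambda_j}^\delta)$, $\delta>0$, for all $j$.
Then $\varphi_0(H)-\varphi_0(H_0)$ is negligible.
\end{lemma}

\begin{lemma}\label{lmC}
Let $\alpha=1/2$, $m=1$, and let $\lambda_1=\lambda\in\Int\Delta$ be arbitrary. There is
a unitary $S$ with $S-I$ compact such that for all small $\eps$
$$
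(D(\lambda)-\Pi M_S\Pi)X=XK+Q,
$$
where $K$ is compact and $Q$ is a bounded operator of finite rank.
\end{lemma}

\subsection{Application of scattering theory}
In view of Lemma~\ref{lmA}, Theorem~\ref{th1} is the case
$\varphi=\chi_{(-\infty,\lambda)}$ of Theorem~\ref{th2}. The operator $K$ is then
balanced, being the pure point part of $D(\lambda)$.

\begin{proof}[Proof of Theorem~\ref{th2}]
1. Outside the points $\lambda_j$ we have
$\varphi=\sum_jc_j\chi_{(-\infty,\lambda_j)}+\varphi_0$, with $\varphi_0$ as in
Lemma~\ref{lmB}. Put
$$
M=\bigoplus_jc_jM_j\oplus0,\qquad
\wt D=\varphi(H)-\varphi(H_0)+(I-\Pi)M(I-\Pi).
$$
The operator $\wt D$ commutes with $\Pi$. By Lemmas~\ref{lmA}, \ref{lmB} and
\ref{lm2}(i), $\wt D=M+XKX$ with a compact $K$ if $\eps$ is small.

2. Let $\calR_0(z)=X(M-z)^{-1}X$ and $\calR(z)=X(\wt D-z)^{-1}X$. By the resolvent
identity, for $\Im z>0$ the operator $I+\calR_0K$ has the inverse $I-\calR K$, and
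$\calR=(I+\calR_0K)^{-1}\calR_0$. Fix $\mu\ne0$ and put $z=\mu+\zeta^2$. By
Lemma~\ref{lm2}(ii) and the meromorphic Fredholm theorem \cite[Theorem~XIII.13]{RS},
$\calR$ is meromorphic in $\zeta$ near $0$, and the coefficients of its principal part
have finite rank.

It follows that $\calR_0$ and $\calR$ are locally bounded up to the real axis in a
punctured neighbourhood of $\mu$. Since $\Ran X$ is dense, $\wt D$ is purely a.c.\ in this
punctured neighbourhood. If $P_\mu$ is the projection onto $\Ker(\wt D-\mu)$, then
$XP_\mu X=-\lim_{\zeta\to0}\zeta^2\calR$ has finite rank, and hence so has $P_\mu$. As
$\mu\ne0$ was arbitrary, the singular part of $\wt D$ is a compact operator. The same is
then true of the singular part of $\varphi(H)-\varphi(H_0)$.

3. By step 2, $X$ is both $M$-smooth and $\wt D$-smooth on every compact interval which
avoids a certain closed countable set. By \cite[Theorems~XIII.30, XIII.31]{RS}, the wave
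operator $W=\slim_{t\to+\infty}e^{i\wt Dt}e^{-iMt}$ exists on the a.c.\ subspace of $M$
and maps it unitarily onto that of $\wt D$. Since $\Pi$ commutes with $\wt D$,
$$
\Pi W=W\slim_{t\to+\infty}e^{iMt}\Pi e^{-iMt}.
$$
So the a.c.\ part of $\wt D|_\calH$ is unitarily equivalent to the restriction of $M$ to
the range of the last limit. Lemma~\ref{lm1} identifies this restriction.
\end{proof}

\subsection{Finite multiplicity}
\begin{proof}[Proof of Theorem~\ref{th4}{\rm(i)}]
Take $S$ from Lemma~\ref{lmC}, and put $M=M_S\oplus0$ and
$\wt D=D(\lambda)+(I-\Pi)M(I-\Pi)$. Fix $\mu\ne0$. By Lemmas~\ref{lmC} and \ref{lm2}, for
small $\eps$ we have
$$
\wt DX=XD_\eps+Q,
$$
where $D_\eps-\mu$ is Fredholm and $Q$ has finite rank. Choose a finite dimensional
space $\calL$ with $\Ran(D_\eps-\mu)+\calL=\wt\calH$. The map
$(f,g)\mapsto(D_\eps-\mu)f+g$ on $\wt\calH\oplus\calL$ has a bounded right inverse. By a
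Neumann series we obtain analytic functions $C_1$, $C_2$ in a disc $U$ centred at $\mu$
such that
$$
I=(D_\eps-z)C_1(z)+C_2(z),\qquad\Ran C_2(z)\subset\calL.
$$

Let $I-P$ be the projection onto the smallest subspace which reduces $\wt D$ and contains
the finite dimensional space $X\calL+\Ran Q$. Then $PX=(\wt D-z)PXC_1(z)$, so
$(\wt D-z)^{-1}PX$ extends analytically to $U$. By Stone's formula and the density of
$\Ran X$, the spectral subspace of $\wt D$ for $U\cap\R$ lies in $\Ker P$. Thus $\wt D$,
and hence $D(\lambda)$, has finite multiplicity on $U\cap\R$. Finitely many such
intervals cover $\{\delta\le\abs\mu\le1\}$.
\end{proof}

\section{Proofs of Lemmas~\ref{lmA}--\ref{lmC}}\label{sec.lemmas}

\subsection{A representation for $D(\lambda)$}
We shift the point $\lambda_j$ under consideration to $0$. We may assume that $J$ is
boundedly invertible. Indeed, let $\iota\psi=(\psi,\psi)\in\calK\oplus\calK$, and replace
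$G$, $J$, $Z$ by $\iota G$, $J'=(J+c)\oplus(-c)$, $Z\iota^*$, where $c>\norm J$. Then
$\iota^*J'\iota=J$, the new function $Y'$ satisfies $\iota^*Y'\iota=Y$, and $\iota^*$ maps
the new space $\calK_\lambda$ bijectively onto the old one. So $H$, $S$, $\Omega$ and
tameness are unchanged.

Now $Y=F^{-1}$, where $F(z)=J^{-1}+T(z)$, and $\calK_0=\Ker F(+i0)$. Let $P_0$, $P_1$ be
the projections onto $\calK_0$, $\calK_0^\perp$, and let $F_{jk}$ be the corresponding
blocks of $F$. Since $Z(0)P_0=0$, the operator $F(-i0)=F(+i0)^*$ also vanishes on
$\calK_0$. Hence $F(\pm i0)=0\oplus F_{11}(\pm i0)$. The block $F_{11}(+i0)$ is injective
and Fredholm of index zero, so $F_{11}(z)$ is invertible for small $z$. The Schur
complement formula gives
\begin{equation}
Y(z)=Y_1(z)+L(\overline z)^*\Phi(z)^{-1}L(z),
\label{schur}
\end{equation}
where
$$
Y_1=0\oplus F_{11}^{-1},\quad L=P_0-F_{01}F_{11}^{-1}P_1,\quad
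\Phi=F_{00}-F_{01}F_{11}^{-1}F_{10}.
$$
If $0\in\Omega$, the last term in \eqref{schur} is absent. Put
$$
\tau_\pm=Z(0)Y_1(\pm i0)Z(0)^*,\qquad S=I-2\pi i\tau_+.
$$
From $\Im F(+i0)=\pi Z(0)^*Z(0)$ we get
$\Im\tau_+=-\pi\tau_+^*\tau_+=-\pi\tau_+\tau_+^*$, so $S$ is unitary. Finally, fix a small
$t_0>0$ and put $b(t)=L(it)GR_0(it)$ for $0<\abs t<t_0$.

\begin{lemma}\label{lmD}
The operator $D(0)-\Pi M_S\Pi+\frac12E(\{0\})-D_s$ is negligible, where
\begin{equation}
D_s=\frac1{2\pi}\pv\int_{-t_0}^{t_0}b(-t)^*\Phi(it)^{-1}b(t)\,dt
\label{Ds}
\end{equation}
in the weak sense. If $f,g\in\Ran E_0(\R\setminus(-r,r))$ for some $r>0$, then
\begin{equation}
(E(\{0\})f,g)=\lim_{t\to0}it\,(\Phi(it)^{-1}b(t)f,b(-t)g).
\label{E0}
\end{equation}
\end{lemma}

\begin{proof}
1. The integrals $\pi^{-1}\int_{r<\abs t<1/r}R(it)dt$ converge strongly to $\sign H$ as
$r\to0$, where $\sign0=0$. The same holds for $H_0$. By \eqref{res},
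\begin{equation}
D(0)+\tfrac12E(\{0\})=\frac1{2\pi}\pv\int_\R XA(-t)^*Y(it)A(t)X\,dt,
\label{Dint}
\end{equation}
where $A(t)=GR_0(it)X^{-1}$. The operator $G_\eps=GX^{-1}(\abs{H_0}+I)^{-1/2}$ extends to
a compact one. This follows from Assumption~\ref{as}(B),(C), because $\abs x^{-\eps}$ is
locally square integrable. In particular, $A(t)$ is compact.

2. Consider $\abs t>t_0$. The integral $\int_{\abs t>t_0}(\abs x+1)(x^2+t^2)^{-1}dt$ is
bounded in $x\in\R$. Hence the map $f\mapsto A(\cdot)f$ from $\calH$ to
$L^2(\{\abs t>t_0\},\calK)$ has norm at most $C\norm{G_\eps}$. It becomes Hilbert--Schmidt
when $G_\eps$ is replaced by a finite rank operator, so it is compact. Also, $Y(it)$ is
bounded for $\abs t>t_0$, since $\norm{T(it)}\to0$ as $\abs t\to\infty$. Thus this part
of \eqref{Dint} is negligible.

3. For $\abs t<t_0$ insert \eqref{schur}. Its second term gives $D_s$. To treat the first
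one, let $\alpha_0=\min(\alpha,1/4)$, $\eps<\alpha_0/2$ and
$$
A^\circ(t)f=Z(0)^*\int_{-a}^a\frac{(a/\abs x)^\eps f(x)}{x-it}\,dx.
$$
By the Cauchy--Schwarz inequality, as $t\to0$,
\begin{equation}
\norm{A(t)}+\norm{A^\circ(t)}=O(\abs t^{-1/2-\eps}),\quad
\norm{A(t)-A^\circ(t)}=O(\abs t^{\alpha_0-1/2-\eps}).
\label{Aest}
\end{equation}
Moreover, $Y_1(it)=Y_1(\pm i0)+O(\abs t^{\alpha_0})$ for $\pm t>0$. So the compact operator
$$
A(-t)^*Y_1(it)A(t)-A^\circ(-t)^*Y_1(\pm i0)A^\circ(t)
$$
has the integrable norm $O(\abs t^{\alpha_0-1-2\eps})$, and its contribution is
negligible. Since $A^\circ(t)=O(1/\abs t)$ at infinity, we may extend the integral
containing $A^\circ$ to all $t\in\R$ with a negligible error. By \eqref{Mker} the result
is $\Pi M_S\Pi$.

4. Formula \eqref{E0} follows from $E(\{0\})=\slim_{t\to0}(-it)R(it)$, \eqref{res} and
\eqref{schur}, because $GR_0(it)f$ and $GR_0(it)g$ stay bounded.
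\end{proof}

\subsection{Proofs of Lemmas~\ref{lmA} and \ref{lmB}}
\begin{proof}[Proof of Lemma~\ref{lmA}]
1. We have $\norm{Z(x)P_0}\le C\abs x^\beta$ with $1/2<\beta<1$. Thus
$b_0=P_0GH_0^{-1}$ is bounded. The matrix $\Xi=b_0b_0^*$ is invertible in $\calK_0$: if
$b_0^*\psi=0$, then $T(z)\psi=0$ for all $z$, and so $J^{-1}\psi=F(+i0)\psi=0$.

Apply Lemma~\ref{lmApp} to the blocks of $Z(x)^*Z(x)$ and decrease $\beta$ slightly to
absorb the logarithms. As $z\to0$, uniformly up to the real axis,
$$
F_{01}(z),\,F_{10}(z)=O(\abs z^\beta),\qquad F_{00}(z)=z\Xi+O(\abs z^{2\beta}).
$$
Consequently $\Phi(z)$ is invertible for small $z\ne0$, boundary values included, and
\begin{equation}
\Phi(z)^{-1}=z^{-1}\Xi^{-1}+O(\abs z^{2\beta-2}).
\label{Phi}
\end{equation}
So all small $x\ne0$ belong to $\Omega$. As $L(x\pm i0)Z(x)^*=O(\abs x^\beta)$, the
second term of \eqref{schur} contributes $O(\abs x^{2\beta-1})$ to \eqref{S}. Therefore
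$S(x)\to S$ as $x\to0$.

2. Let $\eps<\beta-1/2$. Then $b_0X^{-1}$ is bounded and
$$
\norm{P_0A(t)-b_0X^{-1}}^2\le Ct^2+C\int_{-a}^a
\frac{t^2\abs x^{2\beta-2-2\eps}}{x^2+t^2}dx=O(\abs t^{2\beta-1-2\eps}).
$$
Together with \eqref{Aest} and the bound on $F_{01}$, this gives
$b(t)X^{-1}=b_0X^{-1}+O(\abs t^{\beta-1/2-\eps})$. By \eqref{Phi},
$$
X^{-1}b(-t)^*\Phi(it)^{-1}b(t)X^{-1}
=\frac1{it}(b_0X^{-1})^*\Xi^{-1}b_0X^{-1}+O(\abs t^{\beta-3/2-\eps}).
$$
The first term is odd in $t$ and disappears in the principal value \eqref{Ds}. The
remainder has finite rank and an integrable norm. So $D_s$ is negligible. By \eqref{E0},
$E(\{0\})=b_0^*\Xi^{-1}b_0$ is negligible too. It remains to use Lemma~\ref{lmD}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmB}]
The operator $K=\varphi_0(H)-\varphi_0(H_0)$ is compact by \cite[Lemma~5.4]{PY1}, which
applies to all continuous functions with finite limits at $\pm\infty$. Consider one of
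the points, say $\lambda_j=0$. We may assume that $\varphi_0(0)=0$ and $\delta\le1$.

Let $E_r=E_0((-r,r))$. Since $\norm{GE_r}=O(r^{1/2})$ and $HR(i)=I+iR(i)$, formula
\eqref{res} gives $\norm{E_rHR(i)}=O(r^{1/2})$. Splitting $\varphi_0$ at
$\abs x=r^{1/4}$, we write $\varphi_0(x)=\varphi_1(x)+x(x-i)^{-1}\varphi_2(x)$ with
$\abs{\varphi_1}\le Cr^{\delta/4}$ and $\abs{\varphi_2}\le Cr^{-1/4}$. It follows that
$\norm{E_rK}=O(r^{\delta/4})$.

For $k\ge1$, let $Q_k$ be the spectral projection of $H_0$ for the set of points whose
distance to $\{\lambda_1,\dots,\lambda_m\}$ lies in $[2^{-k}a,2^{1-k}a)$. Let $Q_0$ be
the projection onto $\calH'$. Since $K=K^*$, we have
$\norm{Q_kKQ_l}\le C2^{-(k+l)\delta/8}$. So the series
$\sum_{k,l}X^{-1}Q_kKQ_lX^{-1}$ of compact operators converges in norm for
$\eps<\delta/8$.
\end{proof}

\subsection{Proof of Lemma~\ref{lmC}}
Now we only know that $Z(x)P_0=O(\abs x^{1/2})$ and
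$F_{01}(z),F_{10}(z)=O(\abs z^{1/2})$. Therefore
\begin{equation}
\norm{L(it)Z(x)^*}\le C(\abs x+\abs t)^{1/2}.
\label{LZ}
\end{equation}
By \eqref{E0}, the rank of $E(\{0\})$ is at most $\dim\calK_0$. In view of
Lemma~\ref{lmD}, it suffices to prove that $D_sX=XK+Q$ with $K$ compact and $Q$ of finite
rank.

1. The matrix function $-\Phi(z)^{-1}=-P_0Y(z)P_0$ has a non-negative imaginary part in
the upper half-plane. By the Herglotz representation, the limit
$\Theta=\lim_{t\to0}it\,\Phi(it)^{-1}$ exists and is self-adjoint. We claim that
\begin{equation}
\norm{t\,\Phi(it)^{-1}L(it)Z(x)^*}=o\bigl((\abs x+\abs t)^{1/2}\bigr),\qquad(x,t)\to0.
\label{small}
\end{equation}
Let $\psi\in\calK_0$ and $\psi_t=itY(it)\psi$. By \eqref{schur}, $\psi_t\to\Theta\psi$.
Also,
$$
\int_\Delta\frac{\norm{Z(x)\psi_t}^2}{x^2+t^2}dx
\le\frac1t\Im(F(it)\psi_t,\psi_t)=\Im(i\psi,\psi_t)=O(1).
$$
By Fatou's lemma, $\int_\Delta\norm{Z(x)\Theta\psi}^2x^{-2}dx<\infty$.

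Suppose that $\norm{Z(x_0)\Theta\psi}\ge2\delta\abs{x_0}^{1/2}$ for some small $\delta>0$.
By H\"older continuity, $\norm{Z(x)\Theta\psi}\ge\delta\abs{x_0}^{1/2}$ for
$\abs{x-x_0}\le c\delta^2\abs{x_0}$. This interval contributes at least $c'\delta^4$ to
the last integral, which is impossible for $x_0$ close to $0$. Hence
$Z(x)\Theta=o(\abs x^{1/2})$, and so
$$
F_{10}(it)\Theta=it\int_{-a}^a\frac{P_1Z(x)^*Z(x)\Theta}{x(x-it)}dx+O(\abs t)
=o(\abs t^{1/2}).
$$
Thus $\Theta L(it)Z(x)^*=o((\abs x+\abs t)^{1/2})$. With \eqref{LZ} this proves
\eqref{small}.

2. The operator $b_\eps=P_0GH_0^{-1}X$ is bounded and has finite rank. Define
$U_1,U_2:\calH\to L^2((-t_0,t_0),\calK_0)$ by
\begin{align*}
(U_1f)(t)&=\abs t^{-1/2-\eps}(b(t)X-b_\eps)f,\\
(U_2f)(t)&=\abs t^{1/2+\eps}\Phi(-it)^{-1}b(-t)X^{-1}f.
\end{align*}
For $f\in\calH'$ the right-hand sides are $O(\abs t^{-\eps})\norm f$ and
$O(\abs t^{\eps-1/2})\norm f$. Since $\dim\calK_0<\infty$, both operators are
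Hilbert--Schmidt on $\calH'$.

On $L^2((-a,a),\calN)$, the operator $b(t)$ has the kernel $L(it)Z(x)^*(x-it)^{-1}$. It
follows that the kernels of $U_1$ and $U_2$ are bounded by $Ck(t,x)$ and $Ck(x,t)$
respectively, where
$$
k(t,x)=\abs t^{-\eps}\abs x^{\eps-1/2}(\abs x+\abs t)^{-1/2}.
$$
This kernel is homogeneous of degree $-1$ and $\int_0^\infty k(1,x)x^{-1/2}dx<\infty$, so
it defines a bounded operator in $L^2$. Thus $U_1$ and $U_2$ are bounded. By
\eqref{small}, the kernel of $U_2$ is $o(k(x,t))$ at the origin. It is square integrable
outside any neighbourhood of the origin. So $U_2$ is compact.

3. If $b_\eps f=0$, then \eqref{Ds} gives $2\pi(D_sXf,g)=(U_1f,U_2Xg)$ for all $g$. Thus
$D_sX=(2\pi)^{-1}XU_2^*U_1$ on a closed subspace of finite codimension. \qed

\section{Proofs of Theorems~\ref{th3}, \ref{th4}(ii) and \ref{th5}}\label{sec.ex}

In this section $\Delta=[-1/2,1/2]$.

\subsection{Two elementary pairs}\label{sec.pairs}
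For $0<\theta<\pi/2$ put
\begin{equation}
\Sigma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}.
\label{Sigma}
\end{equation}
The matrix $(\Sigma_0-\Sigma)/2$ has the eigenvalues $\pm\sin\theta$. Using such blocks,
and one-dimensional blocks for the eigenvalues $0,\pm1$, we can write any compact balanced
contraction as $K=(H_0-H)/2$, where $H_0$ and $H$ are self-adjoint and $H_0^2=H^2=I$. We
call this the \emph{gap pair} of $K$. It has no spectrum in $\Delta$, and $D(0)=K$. With
$G=\abs V^{1/2}$, $J=\sign V$ and $\calN=\{0\}$ it satisfies Assumption~\ref{as}, and
$0\in\Omega$ because $H$ is invertible.

Next, let $H_0$ be multiplication by $x$ in $L^2(-1,1)$. For $0<\abs\gamma\le1/2$ put
$$
v(x)=\Bigl(\frac{\abs{\sin\pi\gamma}}\pi\Bigr)^{1/2}
\Bigl(\frac{1-x}{1+x}\Bigr)^{\gamma/2},\qquad
H_\gamma=H_0+(\sign\gamma)(\cdot,v)v.
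$$
Comparison of the jumps across $(-1,1)$ shows that
$$
d(z):=1+(\sign\gamma)(R_0(z)v,v)=\Bigl(\frac{z-1}{z+1}\Bigr)^\gamma.
$$
Here and below, such powers equal $1$ at infinity. In particular $\norm v^2=2\abs\gamma$
and $S(x)=e^{-2\pi i\gamma}$. Since $((H_\gamma-z)^{-1}v,v)=(\sign\gamma)(1-1/d(z))$, the
spectral measure of $H_\gamma$ for the cyclic vector $v$ is $v(-x)^2dx$. Let $U_\gamma$
be the unitary operator in $L^2(-1,1)$ with $H_\gamma U_\gamma=U_\gamma H_0$ which takes
$v(-x)$ to $v(x)$. By the resolvent identity,
\begin{equation}
(R_0(z)U_\gamma h,v)=d(z)\int_{-1}^1\frac{h(y)v(-y)}{y-z}dy.
\label{U1}
\end{equation}
Taking the jump, we obtain (cf.\ \cite{LT})
\begin{equation}
(U_\gamma h)(x)=h(x)\cos\pi\gamma+(\sign\gamma)v(x)\pv\int_{-1}^1\frac{h(y)v(-y)}{y-x}dy.
\label{U2}
\end{equation}

\begin{lemma}\label{lmE}
For $0<\gamma\le1/2$, the operator $D(0)$ of the pair $H_0$, $H_\gamma$ has no
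eigenvalues.
\end{lemma}

\begin{proof}
1. We have $D(0)^2=E_0(\R_+)E(\R_-)E_0(\R_+)+E_0(\R_-)E(\R_+)E_0(\R_-)$. By \eqref{U2},
the two blocks are unitarily equivalent to $\Gamma_+^2$ and $\Gamma_-^2$, where
$\Gamma_\pm\ge0$ acts in $L^2(0,1)$ with the kernel $v(\pm x)v(\pm y)/(x+y)$. Both
$\Gamma_\pm$ are injective by the uniqueness theorem for Cauchy integrals, so $0$ is not
an eigenvalue.

Let $D(0)f=\mu f$, $f\ne0$. If $E_0(\R_+)f=0$, then $E(\R_-)f=(1+\mu)f$ and hence
$\mu=-1$. Otherwise $\abs\mu$ is an eigenvalue of $\Gamma_+$. We exclude both cases.

2. Let $\Gamma_+h=\mu h$, $\mu>0$. Set $v=0$ on $(1,\infty)$. Then $h=vu$, where
$u\in L^2(\R_+)$ is continuous and $\mu u(x)=\int_0^\infty v(y)^2u(y)(x+y)^{-1}dy$. The
function $u(rx)$ satisfies the same equation with $v(ry)$ in place of $v(y)$. The symmetry
of the kernel gives
$$
\int_0^\infty\bigl(v(rx)^2-v(x)^2\bigr)u(rx)\overline{u(x)}\,dx=0.
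$$
Divide by $r-1$ and let $r\to1$. The difference quotients of $v^2$ converge uniformly on
$(0,1/2)$ and in $L^1(1/2,2)$, so $\int_0^1x(v^2)'\abs u^2dx=0$. As $(v^2)'<0$, we get
$h=0$.

3. If $D(0)f=-f$, then $f=U_\gamma h$ with $\supp f\subset[-1,0]$ and
$\supp h\subset[0,1]$. By \eqref{U1},
$$
\Bigl(\frac{z+1}z\Bigr)^\gamma\int_{-1}^0\frac{f(x)v(x)}{x-z}dx
=\Bigl(\frac{z-1}z\Bigr)^\gamma\int_0^1\frac{h(y)v(-y)}{y-z}dy.
$$
The two sides define a function analytic in $\C\setminus\{0\}$ and vanishing at infinity.
Using the left side for $\Re z\ge0$ and the right side for $\Re z\le0$, we see that it is
$o(\abs z^{-\gamma-1/2})=o(1/\abs z)$ at $0$. So it vanishes identically and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Choose $\gamma_n\in(0,1/2]$ with $\sin\pi\gamma_n=\varkappa_n$. By Theorem~\ref{th1} and
Lemma~\ref{lmE}, the pair $H_0$, $H_{\gamma_n}$ has $D(0)\simeq\sA(\varkappa_n)$. Take the
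orthogonal sum of these pairs and of the gap pair of $K$. If $N=\infty$, the
corresponding functions $v$ tend to zero in $L^2(-1,1)$ and in $C^1(\Delta)$. Hence
Assumption~\ref{as} holds with $\alpha=1$, and $0\in\Omega$ since this is so for each
summand.
\end{proof}

\subsection{Coupling to a null vector}
Let $H_0$ be multiplication by $x$ in $L^2((-1,1),\calN)$, and put
$\norm u_\alpha=\norm u_{L^2}+\norm u_{C^\alpha(\Delta)}$. We say that $V$ has
\emph{size} at most $C$ if $V=\sum_k\pm(\cdot,u_k)u_k$ with
$\sum_k\norm{u_k}_\alpha^2\le C$. An operator of finite size is trace class and satisfies
Assumption~\ref{as} with $\calK=\ell^2$ and $Gf=((f,u_k))_k$. By polarization,
\begin{equation}
V(\psi,w,h)=-(\cdot,\psi)w-(\cdot,w)\psi+h(\cdot,\psi)\psi,\qquad h\in\R,
\label{V}
\end{equation}
has size at most $4\norm\psi_\alpha\norm w_\alpha+\abs h\norm\psi_\alpha^2$.

Our building block is the following. Let $\psi$ be a unit vector, $\Lambda$ a bounded
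interval and $e\in L^2(\Lambda,\C^k)$. In $\C\psi\oplus L^2(\Lambda,\C^k)$ define $H[e]$
by the quadratic form
$$
c\psi+f\mapsto\int_\Lambda x\abs{f(x)-ce(x)}^2dx.
$$
Then $H[e]=(0\oplus x)+V(\psi,xe,(xe,e))$ and $H[e](\psi+e)=0$. The perturbation
determinant of $H[e]$ relative to $0\oplus x$ is
$$
d_e(z)=1+\int_\Lambda\frac{x\abs{e(x)}^2}{x-z}dx.
$$
If $y\in\R\setminus\supp e$ and $d_e(y)=0$, then direct substitution shows that
$\psi+xe/(x-y)$ is an eigenvector of $H[e]$ with the eigenvalue $y$.

We fix a function $\eta\in C_0^\infty(1,2)$ with $\eta\ge0$ and $\norm\eta_{L^2}=1$.

\begin{proof}[Proof of Theorem~\ref{th4}{\rm(ii)}]
1. By the spectral theorem, $B$ is the orthogonal sum of a finite dimensional balanced
contraction and finitely many operators of multiplication by $(\Sigma_0-\Sigma)/2$, see
\eqref{Sigma}, in spaces $\calL=L^2((0,\pi/2),d\nu;\C^2)$. Here $\nu$ is a finite measure
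with infinite support. The finite dimensional summand is realized by its gap pair, to
which we add the pair $H=H_0=x$ in $L^2(-1,1)$. So we may assume that
$B=(\Sigma_0-\Sigma)/2$ in $\calL$.

2. We orthogonalize powers of $B^{-1}$, as in the Stieltjes moment problem. Let
$u(\theta)=(e^{-1/\sin^2\theta},0)$, $\calL'_0=\{0\}$ and
$$
\calL_j=\Span\{u,B^{-1}u,\dots,B^{-j}u\},\qquad
\calL'_j=\Span\{B^{-1}u,\dots,B^{-j}u\}.
$$
The vectors $u$ and $B^{-1}u$ are cyclic for $B^{-1}$, because $(1,0)$ is not an
eigenvector of $\Sigma_0-\Sigma$ for any $\theta$. Their spectral measures have finite
exponential moments, so polynomials are dense in the corresponding $L^2$ spaces. Hence
both $\bigcup\calL_j$ and $\bigcup\calL'_j$ are dense in $\calL$, and the vectors
$B^{-j}u$ are linearly independent.

Choose unit vectors $e_0=\psi_0\in\calL_0$ and, for $j\ge1$,
$$
e_j\in\calL_j\ominus\calL_{j-1},\qquad e'_j\in\calL'_j\ominus\calL'_{j-1},\qquad
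\psi_j\in\calL_j\ominus\calL'_j.
$$
Then $\{e_j\}_{j\ge0}$ and $\{e'_j\}_{j\ge1}$ are orthonormal bases of $\calL$. From
$\Sigma_0^2=\Sigma^2=I$ and $\Sigma_0u=u$ we get
$$
\Sigma_0B^{-1}+B^{-1}\Sigma_0=2I,\quad
\Sigma B^{-1}+B^{-1}\Sigma=-2I,\quad\Sigma B^{-1}u=-B^{-1}u.
$$
By induction, $(\Sigma_0-(-1)^j)B^{-j}u\in\calL_{j-1}$ and
$(\Sigma-(-1)^j)B^{-j}u\in\calL'_{j-1}$. Since $\Sigma_0$ and $\Sigma$ are self-adjoint,
\begin{equation}
\Sigma_0e_j=(-1)^je_j,\qquad\Sigma e'_j=(-1)^je'_j.
\label{signs}
\end{equation}
Both $\{\psi_{j-1},e_j\}$ and $\{e'_j,\psi_j\}$ are orthonormal bases of
$\calL_j\ominus\calL'_{j-1}$. The vector $\psi_j$ is not a multiple of $e_j$, because
$\calL'_j\ne\calL_{j-1}$. So $\psi_j$ is a multiple of $\psi_{j-1}+t_je_j$ for some
$t_j\in\C$.

3. Embed $\calL$ isometrically into $\calH=L^2(-1,1)$ by identifying $e_j$ with the
function which equals
$$
(T_j\abs x)^{-1/2}\eta\bigl(T_j^{-1}\log(1/\abs x)\bigr)\quad\text{on}\quad
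\Lambda_j=(-1)^j[e^{-2T_j},e^{-T_j}]
$$
and vanishes elsewhere. Here $T_0=1$ and $T_j>2T_{j-1}$. By \eqref{signs},
$\sign H_0=\Sigma_0$ on $\calL$. Put
$$
V_0=V(e_0,xe_0,(xe_0,e_0)),\qquad
V_j=V(\psi_{j-1},t_jxe_j,\abs{t_j}^2(xe_j,e_j)),\quad j\ge1.
$$
We have $\abs{(xe_j)'}\le CT_j^{-1/2}\abs x^{-1/2}$, and therefore
$\norm{xe_j}_{1/2}\le CT_j^{-1/2}$. The numbers $t_j$ do not depend on the embedding, and
$\psi_{j-1}$ is a smooth function determined by $T_0,\dots,T_{j-1}$. So the $T_j$ can be
chosen successively in such a way that $V_j$ has size at most $2^{-j}$ for $\alpha=1/2$,
$j\ge1$, and that $\abs{t_j}^2/T_j\to0$. Let $H=H_0+\sum_jV_j$.

4. The operator $H_0+V_0$ annihilates $\psi_0=e_0$ and is strictly positive on the
reducing subspace $\calM_0=L^2(\Lambda_0)\ominus\C e_0$. For $j\ge1$, adding $V_j$ to
$H_0+V_0+\dots+V_{j-1}$ replaces the block $0\oplus x$ in
$\C\psi_{j-1}\oplus L^2(\Lambda_j)$ by $H[t_je_j]$. The new block annihilates $\psi_j$.
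Its quadratic form has the strict sign $(-1)^j$ on the orthogonal complement of $\psi_j$,
which is
$$
\calM_j=\C e'_j\oplus(L^2(\Lambda_j)\ominus\C e_j).
$$
All later perturbations vanish on $\calM_j$. So $\calM_j$ reduces $H$, and
$\sign H=(-1)^j$ on it. Since the $e'_j$ span $\calL$, we conclude from \eqref{signs}
that $\sign H=\Sigma$ on $\calL$, while $\sign H=\sign H_0$ on $\calL^\perp$. Thus
$D(0)=B\oplus0$.

5. Outside $\bigcup\Lambda_j$ the scattering matrix equals $1$ a.e. For
$f\in L^2(\Lambda_j)$, the component of $e^{-iH_0t}f$ along $\psi_j$ tends to zero. So on
$L^2(\Lambda_j)$ the wave operators coincide with those of the pair $0\oplus x$,
$H[t_je_j]$. By the Birman--Kre\u{\i}n formula \cite[Section~8.4]{Y1},
$S(x)=\overline{d}/d$ for a.e.\ $x\in\Lambda_j$, where $d=d_{t_je_j}(x+i0)$.

In the variable $\log(1/\abs y)$, the density of $e_j(y)^2dy$ and its derivative are
$O(1/T_j)$. The kernel $y/(y-x-i0)$ differs from the characteristic function of
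$\{\abs y>\abs x\}$ by a kernel with a Cauchy singularity and exponential tails. Hence
$$
d=1+\abs{t_j}^2\int_{\abs y>\abs x}e_j(y)^2dy+O(\abs{t_j}^2/T_j).
$$
Since $S$ is continuous on $\Omega$, it follows that $S(x)\to1$ as $x\to0$ in $\Omega$.
\end{proof}

\subsection{An eigenvalue of infinite multiplicity}
We need a block which produces an eigenvector of $D(0)$ orthogonal to $\psi$.

\begin{lemma}\label{lmF}
Let $\alpha<1/2$, $0<\gamma<1/2$ and $U=U_\gamma\oplus U_{-\gamma}$. For every $\delta>0$
there are $e,f\in L^2((-1,1),\C^2)$, $f\ne0$, such that:
\begin{enumerate}[\rm (i)]
\item $\norm{Ue}_\alpha<\infty$ and $\norm{U(xe)}_\alpha+\abs{(xe,e)}<\delta$;
\item $0\oplus f$ lies in the spectral subspace of $H[e]$ for $(-\infty,0)$;
\item $Uf=0$ on $(-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\sigma(x)=\abs x(1-x^2)^{-1/2}$. Extend a function $h\in C_0^\infty(0,1)$ to
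$(-1,0)$ by
\begin{equation}
h(x)=-\frac{\sin\pi\gamma}\pi\int_0^1
\Bigl(\frac{\sigma(y)}{\sigma(x)}\Bigr)^\gamma\frac{h(y)}{y-x}dy.
\label{graph}
\end{equation}
Then $h\in L^2(-1,1)$ and
$$
\int_{-1}^1\frac{h(y)v(-y)}{y-z}dy=\Bigl(\frac{z+1}z\Bigr)^\gamma
\int_0^1\Bigl(\frac y{y+1}\Bigr)^\gamma\frac{h(y)v(-y)}{y-z}dy.
$$
Indeed, both sides vanish at infinity, have the same jumps and have singularities weaker
than poles. By \eqref{U1}, $(R_0(z)U_\gamma h,v)$ is analytic outside $[0,1]$, so
$U_\gamma h=0$ on $(-1,0)$. The same is true with $-\gamma$ in place of $\gamma$.

2. For a large number $R$ consider the scalar function
$$
e_*(x)=R^{1/2}\eta(x)+2R^{-1/2}\eta(-x/R)+2^{-1/2}R^{3/2}\eta(-Rx).
$$
It is supported in the union of $[1,2]$, $\Lambda'=[-2R,-R]$ and
$\Lambda''=[-2/R,-1/R]$, and
$$
d_{e_*}(-y)=1+\int_1^2u\,\eta(u)^2
\Bigl(\frac R{y+u}-\frac{4R}{y-Ru}-\frac R{2(y-u/R)}\Bigr)du.
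$$
For large $R$ this is negative at $y=1$ and $y=3R$, and positive at $y=2$ and $y=11R$.
So it has zeros $y_1\in(1,2)$ and $y_2\in(3R,11R)$. Put
$$
g(x)=\frac{R^{1/2}xe_*(x)}{(x+y_1)(x+y_2)}.
$$
With constants independent of $R$, we have $g\ge c\eta$ on $[1,2]$, $\abs g\le C/R$ on
$\Lambda'$ and $\abs g\le C$ on $\Lambda''$. For $x<0$ define $p(x)=(p_+(x),p_-(x))$ by
$$
p_\pm(x)=\mp\frac{\sin\pi\gamma}{\pi\sqrt2}\int_1^2
\Bigl(\frac y{\abs x}\Bigr)^{\pm\gamma}\frac{g(y)}{y-x}dy.
$$
Then $\abs{p_-}\ge c_\gamma R^{\gamma-1}$ on $\Lambda'$ and
$\abs{p_+}\ge c_\gamma R^\gamma$ on $\Lambda''$, where $c_\gamma>0$. We fix $R$ so large
that $\abs g\le\abs p/3$ on $\Lambda'\cup\Lambda''$.

3. Let $r>0$ be small and $n_0=(1,1)/\sqrt2$. Put $f(x)=g(x/r)n_0$ for $x>0$, and extend
the two components of $f$ to $(-1,0)$ by \eqref{graph} with $\gamma$ and $-\gamma$. Step 1
gives (iii). As $r\to0$, we have $f(r\,\cdot)\to p$ in $C^1(\Lambda'\cup\Lambda'')$. So
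for small $r$ the function $q(x)=g(x/r)/\abs{f(x)}$ satisfies $\abs q\le1/2$ on
$r\Lambda'\cup r\Lambda''$. Put
$$
n=\bigl(qf+\sqrt{1-q^2}\,f^\perp\bigr)/\abs f\ \text{ on }r\Lambda'\cup r\Lambda'',
\qquad n=n_0\ \text{ elsewhere},
$$
where $f^\perp$ is $f$ rotated through $\pi/2$ in $\R^2$. Then $\abs n=1$. On the three
scaled intervals, $(f(x),n(x))=g(x/r)$ and $n(r\,\cdot)$ is bounded in $C^1$ uniformly in
$r$.

Let $e(x)=r^{-1/2}e_*(x/r)n(x)$. Then $\norm{xe}_\alpha=O(r^{1/2-\alpha})$ and
$(xe,e)=O(r)$. By \eqref{U2} and Privalov's theorem, (i) holds for small $r$.

4. Since $d_e(z)=d_{e_*}(z/r)$, the operator $H[e]$ has the negative eigenvalues $-ry_1$
and $-ry_2$. The difference of the eigenvectors $\psi+xe/(x+ry_k)$, $k=1,2$, is a
non-zero multiple of $g(x/r)n(x)$. The remainder $f(x)-g(x/r)n(x)$ vanishes for $x>0$
and is orthogonal to $e(x)$ at every point. The functions with these two properties form
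an invariant subspace on which $H[e]$ acts as multiplication by $x<0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
Let $H_0$ be multiplication by $x$ in $\calH=\bigoplus_{j\ge0}\calH_j$, where
$\calH_0=L^2(-1,1)$ and $\calH_j=L^2((-1,1),\C^2)$ for $j\ge1$. In $\calH_0$ take $V_0$
and $\psi_0$ from the proof of Theorem~\ref{th4}(ii).

Suppose that after $j-1$ steps we have perturbed $H_0$ only in
$\calH_0\oplus\dots\oplus\calH_{j-1}$, and that the perturbed operator has there a
normalized null vector $\psi_{j-1}$ with $\norm{\psi_{j-1}}_\alpha<\infty$. In $\calH_j$
replace $H_0$ by $H_\gamma\oplus H_{-\gamma}$, with $\gamma$ so small that this
perturbation has size at most $2^{-j}$. Next, take $e$, $f$ from Lemma~\ref{lmF} and add
$V(\psi_{j-1},U(xe),(xe,e))$, see \eqref{V}. For small $\delta$ its size is also at most
$2^{-j}$.

The subspace $\C\psi_{j-1}\oplus\calH_j$ reduces the new operator, and $I\oplus U$
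transforms $H[e]$ into its part in this subspace. Let $\psi_j$ be the normalized null
vector $\psi_{j-1}+Ue$, and continue. The sum $V$ of all these perturbations has finite
size.

The negative spectral subspace of the $j$th block is orthogonal to $\psi_j$ and to all
$\calH_k$ with $k>j$. So all later perturbations vanish on it, and it lies in
$\Ran E(\R_-)$. By Lemma~\ref{lmF} it contains a non-zero vector
$f_j=Uf\in\calH_j\cap\Ran E_0(\R_+)$. Thus $D(0)f_j=f_j$ for all $j\ge1$, and these
vectors are mutually orthogonal.
\end{proof}

\appendix
\section{}

The following estimate was used in the proof of Lemma~\ref{lmA}.

\begin{lemma}\label{lmApp}
Let $h$ be an operator valued function on $[-a,a]$ which is H\"older continuous with an
exponent $\alpha\in(0,1]$. Suppose that $\norm{h(x)}\le C\abs x^\rho$, where
$k<\rho<k+1$ and $k\in\{0,1\}$. Then, as $z\to0$, $\Im z\ne0$,
$$
\int_{-a}^a\frac{h(x)}{x-z}dx=\sum_{j=0}^kz^j\int_{-a}^a\frac{h(x)}{x^{j+1}}dx
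+O\bigl(\abs z^\rho\abs{\log\abs z}\bigr).
$$
\end{lemma}

\begin{proof}
The remainder equals $\int h_z(x)(x-z)^{-1}dx$, where $h_z(x)=(z/x)^{k+1}h(x)$. The
regions $\abs x<\abs z/2$ and $\abs x>2\abs z$ contribute $O(\abs z^\rho)$. In the middle
region $\norm{h_z(x)}\le C\abs z^\rho$, which suffices if $\abs{\Im z}\ge\abs z/2$.

Otherwise put $x_0=\Re z$ and $\delta=\abs z^{2/\alpha}$. The part of the middle region
where $\abs{x-x_0}>\delta$ contributes $O(\abs z^\rho\abs{\log\abs z})$. On the interval
$\abs{x-x_0}\le\delta$ we have
$$
\norm{h_z(x)-h_z(x_0)}\le C\abs{x-x_0}^\alpha+C\abs z^{\rho-1}\abs{x-x_0},
$$
and the integral of $(x-z)^{-1}$ over this interval has modulus at most $\pi$. So this
interval contributes $O(\abs z^\rho)$.
\end{proof}

\end{document}
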